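\documentclass[aps]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Ds}{\gamma\!\cdot\! D}

\begin{document}

\title{Vacuum effects of the Immirzi parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
Perez and Rovelli showed that the Immirzi parameter sets the strength of a four-fermion interaction, so that it can in principle be measured where fermions are present. We show that it can also be measured where none are present. Through virtual fermions, it enters the scattering of two gravitons at order $G^3$ and that of two photons at order $G\alpha^2$. We compute the complete dependence of these amplitudes on the parameter at this order, in closed form, for all helicities and arbitrary fermion masses. The result is finite, and its helicity-conserving part cannot be reproduced or cancelled by local terms in the bosonic action. For massless fermions it is a pole whose residue is fixed by the square of the chiral anomaly. For heavy fermions it corrects the vacuum Einstein equations and the entropy of the Schwarzschild black hole.
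\end{abstract}

\maketitle
\vskip.5cm

\noindent Loop quantum gravity is built on the Ashtekar--Barbero connection \cite{AB}, whose definition involves a real number $\gamma$, the Immirzi parameter \cite{Immirzi}. In the covariant formulation this number is a coupling in the Holst action \cite{Holst},
\be
S[e,\omega]=\frac{1}{16\pi G}\int d^4x\,\sqrt{-g}\; e^\mu_I e^\nu_J
\Big(R^{IJ}_{\mu\nu}-\frac1\gamma\,{}^*\!R^{IJ}_{\mu\nu}\Big).
\label{holst}
\ee
Here $e^I_\mu$ is the tetrad, $R^{IJ}$ is the curvature of an independent Lorentz connection $\omega$, and the star is the dual on the internal indices. Without sources the torsion vanishes, and $\gamma$ drops out of the classical field equations.

Perez and Rovelli \cite{PR} observed that minimally coupled fermions change this conclusion. Their spin produces torsion, and eliminating the torsion leaves a contact interaction of the axial current $j_a$,
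\be
{\cal L}_{int}=-\lambda\; j_a\!\cdot j_a,\qquad
\lambda=\frac32\,\pi G\,\frac{\gamma^2}{1+\gamma^2}.
\label{contact}
\ee
This result has been extended to non-minimal couplings \cite{FMT,general}, some of which can cancel or absorb $\gamma$ \cite{Mercuri,Alexandrov}. At one loop, $\gamma$ was found to be inessential in pure gravity, and its renormalization in the presence of fermion currents has been studied \cite{BS,ST}. One-loop divergences of gravity with fermions have also been obtained on shell \cite{Baratella}. In these works the contact interaction (\ref{contact}) is probed with real fermions. The vacuum expectation value of (\ref{contact}) has been considered as a source of vacuum energy \cite{Poplawski}, but this cannot be told apart from a bare cosmological constant.

One might conclude that $\gamma$ has no effect on processes involving only gravitational or electromagnetic waves. In this letter we show that it does, as soon as the theory contains a fermion field, even one that stays in its vacuum state. The reason is that two colliding waves polarize the fermion vacuum. They induce scalar and pseudoscalar densities and an axial current, and the axial current survives for massless fermions because of the chiral anomaly. This current is a source of torsion, and the torsion acts back on the waves with a strength that depends on $\gamma$.

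Below we compute the effect exactly at the first order at which it occurs, which is two loops. The main result is given in equations (\ref{main})--(\ref{FH}). The one-loop ingredients are known: the gravitational chiral anomaly \cite{anomaly}, its pole \cite{pole}, and the coupling of a scalar density to two gravitons \cite{DL}. We rederive them in a uniform way, since their relative signs matter. Related earlier work concerns the effective action that fermions induce for an external torsion field \cite{torsionEA}, and a torsion axion coupled to the anomaly, which results from an additional constraint on the torsion \cite{DKO}. We add no field and no constraint. To our knowledge, the dependence of purely bosonic amplitudes on $\gamma$ has not been computed before.

\vskip.5cm

We begin by fixing the sign in (\ref{contact}), which depends on conventions and is not quoted uniformly. We use signature $(-+++)$, $\{\gamma^I,\gamma^J\}=2\eta^{IJ}$, $\gamma_5^2=1$ and $P_\pm=(1\pm\gamma_5)/2$. There are $N$ Dirac fields $\psi_f$, with masses $m_f$ and electric charges $q_f$. Their Lagrangian is the real part of $-\sum_f\overline\psi_f(\Ds+m_f)\psi_f$. The real currents are $j_a^I=i\sum_f\overline\psi_f\gamma^I\gamma_5\psi_f$ and $j_v^I=i\sum_f\overline\psi_f\gamma^I\psi_f$.

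Write the contorsion as $\epsilon_{IJKL}U^L+\eta_{IJ}W_K-\eta_{IK}W_J$ plus a tensor part, which has no source and vanishes. Up to a total derivative, the terms of the Lagrangian containing $U$ and $W$ are
\be
\frac{3}{8\pi G}\Big(U^2-W^2+\frac2\gamma\,U\!\cdot W\Big)+\frac32\,U\!\cdot j_a .
\label{UW}
\ee
The signs of the two mixed terms depend on the orientation and do not affect the outcome. Eliminating $W$ turns the bracket into $(1+\gamma^{-2})U^2$, and eliminating $U$ then gives (\ref{contact}). Since $U$ and $W$ appear quadratically and without derivatives, this step also holds in the quantum theory, up to local counterterms. From now on all connections are torsion free.

We treat the resulting action as an effective field theory around flat space. The symbol $\delta$ denotes the difference between the theory with parameter $\gamma$ and the torsion-free theory $\gamma\to0$. The two are compared at zero renormalized cosmological constant, and at equal values of $G$ and of the pole masses, charges and magnetic moments of the fermions.

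Consider a graph with only bosonic external lines. A connected set of fermion lines containing $n$ vertices (\ref{contact}) has $n+1$ loops. Therefore nothing depends on $\gamma$ at tree level or at one loop. At two loops, a graph that depends on $\gamma$ has exactly one such vertex, and its fermion lines form a figure eight that uses up both loops. Every graviton or photon line then belongs to a tree attached to this figure eight. Summing the trees amounts to evaluating the figure eight on the classical solution generated by the external waves \cite{BB}. Thus the change $\delta{\cal A}$ of the amplitude is the term linear in each of the four waves in $\int\sqrt{-g}\,\delta{\cal L}$, with the momentum delta function removed. Here $\delta{\cal L}$ is the expectation value of (\ref{contact}) for free fermions on that solution. For four gravitons the solution is Ricci flat, and $\delta{\cal A}$ is of order $G^3$. For four photons, at order $G\alpha^2$, it is a sum of free Maxwell waves in flat space.

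By Wick's theorem, $\delta{\cal L}$ is quadratic in the coincident propagators $\langle\psi_f(z)\overline\psi_f(z)\rangle$. We regulate these with Pauli--Villars fields, so that the Dirac algebra stays four dimensional. The flat-space value of each propagator is a multiple of the identity. The terms linear in this value are a momentum-independent shift of $m_f$, which is cancelled by the counterterm that keeps the pole mass fixed. What remains of the flat-space value is a cosmological constant, which is also cancelled. We can therefore subtract the flat-space value from each propagator. Call the difference $M_f$, and expand it as
\be
M=M_+P_++M_-P_-+b_I\gamma^I\gamma_5+v_I\gamma^I+\tau_{IJ}\gamma^{[I}\gamma^{J]} .
\label{M}
\ee
With $\Gamma^I=\gamma^I\gamma_5$, the map $X\mapsto\Gamma^IX\Gamma_I$ acts by
\be
P_\pm\mapsto-4P_\mp,\qquad \gamma^J\gamma_5\mapsto2\gamma^J\gamma_5,\qquad
\gamma^J\mapsto-2\gamma^J,\qquad \gamma^{[J}\gamma^{K]}\mapsto0 .
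\label{fierz}
\ee
The direct and exchange contractions then give
\begin{align}
\delta{\cal L}&=\lambda\Big[\Big(\sum_f\tr\Gamma^IM_f\Big)\Big(\sum_f\tr\Gamma_IM_f\Big)-\sum_f\tr\big(\Gamma^IM_f\Gamma_IM_f\big)\Big]\nonumber\\
&=\lambda\Big[16\Big(\sum_f b_f\Big)^2+\sum_f\big(8\,b_f^2+8\,v_f^2+16\,M_{f+}M_{f-}\big)\Big].
\label{wick}
\end{align}
The tensor $\tau$ has dropped out. For the same reason the contact vertex does not shift the magnetic moments, so no further subtraction is needed.

A different covariant regularization can change (\ref{wick}) only through local operators of dimension at most six, with coefficients proportional to $\lambda$. Modulo the field equations, the operators bilinear in the fermions are the mass term and the Pauli term, and our conditions fix both. The bosonic operators that can matter at this order renormalize the cosmological constant, $G$ and the charges, or are cubic in the Weyl tensor $C$. The cubic operators have independent coefficients, as they do already in pure gravity \cite{GS}, and we hold these fixed too.

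The cubic operators do not contribute to the helicity configuration $(++--)$, where all particles are counted as incoming. Indeed, split $C=C_++C_-$ according to duality. A solution generated by negative-helicity waves alone has $C_+=0$. Each factor in $C_+^3$ therefore needs at least one positive-helicity wave, and only two are available. The same holds for $C_-^3$. The $(++--)$ amplitude found below is thus free of any ambiguity.

\vskip.5cm

We now expand $M$ in the waves, which have momenta $k_i$, polarization vectors $\varepsilon_i$ and helicity $\pm h$. Here $h=2$ for gravitons and $h=1$ for photons.

At first order, $M$ is built from one field strength and its momentum. The Weyl tensor is traceless, and the field strengths and their duals vanish when contracted with the momentum. Hence a single graviton gives $M=0$, and a single photon gives only $\tau$. Every quantity in (\ref{wick}) therefore starts at second order. The amplitude is a sum over the three ways of dividing the four waves into two pairs, and the second-order terms are gauge invariant.

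Take the pair $1,2$, with $p=k_1+k_2$ and $s=-p^2$, and work in the rest frame of $p$. Other values of $s$ follow by analytic continuation. Under rotations the components of (\ref{M}) have spin zero or one. Waves of opposite helicity carry angular momentum $2h\geq2$ about the collision axis, so they give $M=0$. Waves of equal helicity carry none about this axis, and Bose symmetry forbids total spin one for them \cite{Yang}. This leaves $M_\pm$ and the components of $b$ and $v$ along $p$. Conservation of the vector current sets $v=0$. We have only to find $M_\pm$ and $b$ for two waves of equal helicity.

Such waves generate a self-dual field, in which the spinor propagator can be expressed through the scalar one, as is familiar for instantons \cite{BCCL}. The spinor propagator is $(m-\Ds)\,(m^2-(\Ds)^2)^{-1}$. On one chirality, which we take to be $P_+$, the spin connection is flat and there is no Pauli coupling. On this chirality $(\Ds)^2$ is just the scalar operator $D^2$. Let $\Delta(z,z')$ be the propagator of a minimally coupled scalar of the same mass and charge, and let $\Phi(z)$ be $\Delta(z,z)$ minus its flat-space value. At coincident points, $D_\mu\Delta$ equals $\frac12\partial_\mu\Phi$ plus a multiple of the conserved scalar current. This current vanishes at second order, by the argument just used for $v$. Comparing with $MP_+$ in (\ref{M}), we find
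\be
M_+=m\,\Phi,\qquad b_\mu=-\tfrac12\,\partial_\mu\Phi .
\label{sd}
\ee

To compute $\Phi$, choose the same reference spinor for both waves. Then $\varepsilon_i^\mu\propto J^{\mu\nu}k_{i\nu}$, where $J$ is a constant two-form with $J^{\mu\rho}J_\rho{}^\nu=0$. In particular $\varepsilon_i\cdot\varepsilon_j=0$ for all $i,j$. In the gravitational case, the solution can be written in Pleba\'nski's form \cite{Plebanski},
\be
g^{\mu\nu}=\eta^{\mu\nu}-\kappa\,\chi^{\mu\nu},\qquad
\chi^{\mu\nu}=J^{\mu\rho}J^{\nu\sigma}\partial_\rho\partial_\sigma\Theta,\qquad \kappa^2=32\pi G,
\ee
where each wave contributes $\varepsilon_i^\mu\varepsilon_i^\nu e^{ik_iz}$ to $\chi^{\mu\nu}$. The determinant is constant and $\chi$ is transverse, so the scalar operator is exactly $g^{\mu\nu}\partial_\mu\partial_\nu$. A scalar of momentum $\ell$ therefore has only the vertex $\kappa(\varepsilon\cdot\ell)^2$. In the electromagnetic case the square of the potential vanishes, and the only vertex is $2q\,\varepsilon\cdot\ell$.

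The second-order term of $\chi$ is proportional to $(Jp)^\mu(Jp)^\nu$. The loop with this single insertion vanishes, because $Jp$ is null and orthogonal to $p$. What is left is the triangle with momenta $\ell$, $\ell+k_1$, $\ell-k_2$, whose two orderings are equal. Introduce Feynman parameters $x,y$ and shift $\ell\to\ell-xk_1+yk_2$. The terms of the numerator that still contain $\ell$ integrate to products $\varepsilon_i\cdot\varepsilon_j$, and vanish. So we may replace $\varepsilon_1\cdot\ell$ by $y\,\varepsilon_1\cdot k_2$, and $\varepsilon_2\cdot\ell$ by $-x\,\varepsilon_2\cdot k_1$. Define
\be
T_n(s)=\int_0^1\!dx\int_0^{1-x}\!dy\;\frac{(xy)^n}{m^2-xys-i0},
\qquad \rho=(\varepsilon_1\cdot k_2)(\varepsilon_2\cdot k_1).
\ee
The triangle then gives $\Phi=2\kappa^2\rho^2\,T_2/16\pi^2$ for gravitons and $\Phi=-8q^2\rho\,T_1/16\pi^2$ for photons. Both are finite.

These expressions have a covariant form. With $f_{\mu\nu}=k_\mu\varepsilon_\nu-k_\nu\varepsilon_\mu$, a single wave has $C_{\mu\nu\rho\sigma}=\frac\kappa2f_{\mu\nu}f_{\rho\sigma}$ or $F_{\mu\nu}=if_{\mu\nu}$. The cross terms of $C^2\equiv C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$ and $F^2\equiv F_{\mu\nu}F^{\mu\nu}$ are then $2\kappa^2\rho^2$ and $4\rho$. Hence
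\be
\Phi=T_h\,E,\qquad
E=\frac{C^2}{16\pi^2}\quad(h=2),\qquad E=-\frac{q^2F^2}{8\pi^2}\quad(h=1).
\label{Phi}
\ee
In spinor notation $2\rho=[12]^2$ up to a phase, with $|[12]|^2=|s|$. Choosing the phases of the polarizations accordingly, we have
\be
E=\frac{w}{\pi}\,[12]^{2h},\qquad w=G\quad(h=2),\qquad w=\frac{q^2}{4\pi}\quad(h=1).
\label{E}
\ee
The integrals are elementary:
\be
T_0=\frac2s\arcsin^2\frac{\sqrt s}{2m},\qquad
s\,T_h=m^2T_{h-1}-c_h,\qquad c_1=\frac12,\quad c_2=\frac1{24}.
\label{T}
\ee
Here $c_h$ is the integral of $(xy)^{h-1}$ over the triangle of Feynman parameters.

The remaining component $M_-$ follows from the axial Ward identity. Since $\langle\overline\psi\gamma^\mu\gamma_5\psi\rangle=4b^\mu$ and $\langle\overline\psi\gamma_5\psi\rangle=2(M_--M_+)$, this identity reads
\be
\nabla\!\cdot b=m\,(M_--M_+)+\mathfrak a,
\label{ward}
\ee
where the anomaly $\mathfrak a$ does not depend on $m$. We fix it, with its sign, by letting $m\to\infty$. Then $b\to0$, and the field-dependent part of $(m^2-(\Ds)^2)^{-1}$ at coincident points, at second order, tends to $a_2/(16\pi^2m^2)$. Here $a_2$ is the heat-kernel coefficient \cite{Vassilevich}.

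The terms of $a_2$ that distinguish the chiralities are $\frac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}$, with $\Omega_{\mu\nu}=\frac14C_{\mu\nu IJ}\gamma^I\gamma^J$, and $\frac12{\cal E}^2$, with ${\cal E}=-\frac i2qF_{IJ}\gamma^I\gamma^J$. Both act only on the $P_-$ chirality, and their traces are $-C^2/24$ and $q^2F^2$. In both cases this gives $m(M_--M_+)\to-c_hE/2$, so that $\mathfrak a=c_hE/2$. On the other hand, (\ref{sd}) and (\ref{Phi}) give $\nabla\cdot b=-sT_hE/2$. Using (\ref{T}) in (\ref{ward}), we obtain
\be
M_+=m\,T_h\,E,\qquad M_-=m\big(T_h-\tfrac12T_{h-1}\big)E,\qquad b_\mu=-\tfrac i2\,p_\mu T_h\,E .
\label{ff}
\ee
For two negative-helicity waves, parity exchanges $M_+$ with $M_-$, reverses $b$, and replaces square brackets by angle brackets.

There are two checks. First, the constant $c_h$ in (\ref{T}) comes from the scalar triangle, while the one in $\mathfrak a$ comes from the heat kernel. They cancel in (\ref{ward}), as they must if $m(M_--M_+)$ is to vanish with $m$. Second, (\ref{ff}) gives the induced density $\langle\overline\psi\psi\rangle=m(T_{h-1}-4T_h)E$. For $h=1$ this is the familiar integral of $(1-4xy)/(m^2-xys)$ in the two-photon decay of a scalar. For $h=2$ and large mass it tends to $7E/(360m)$, in agreement with the trace $-7C^2/360$ of the full Dirac coefficient $a_2$.

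It remains to insert (\ref{ff}) in (\ref{wick}). For each species define
\be
X_f=w_f\,T_h(s;m_f),\qquad Y_f=w_f\big(T_h(s;m_f)-\tfrac12T_{h-1}(s;m_f)\big).
\ee
For helicities $(++--)$ only the pairing $(12)(34)$ contributes, and the two pairs have momenta $p$ and $-p$. In units of $[12]^{2h}\langle34\rangle^{2h}/\pi^2$, the product $b_f\cdot b_{f'}$ gives $sX_fX_{f'}/2$, and $M_{f+}M_{f-}$ gives $m_f^2(X_f^2+Y_f^2)$. For $(++++)$ all three pairings contribute. In each of them the first product changes sign, and the second becomes $2m_f^2X_fY_f$. For $(+++-)$ every pairing contains a pair of opposite helicities, so $\delta{\cal A}=0$. With $t=-(k_1+k_3)^2$ and $u=-(k_1+k_4)^2$, the result is
\begin{align}
\delta{\cal A}(1^+2^+3^-4^-)&=\frac{6G}{\pi}\,\frac{\gamma^2}{1+\gamma^2}\;[12]^{2h}\langle34\rangle^{2h}\,{\cal F}(s),
\label{main}\\
\delta{\cal A}(1^+2^+3^+4^+)&=\frac{6G}{\pi}\,\frac{\gamma^2}{1+\gamma^2}\,
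\Big([12]^{2h}[34]^{2h}{\cal H}(s)+[13]^{2h}[24]^{2h}{\cal H}(t)+[14]^{2h}[23]^{2h}{\cal H}(u)\Big),
\label{plus}
\end{align}
where
\be
\begin{aligned}
{\cal F}&=s\Big[2\Big(\sum_fX_f\Big)^2+\sum_fX_f^2\Big]+4\sum_fm_f^2\,(X_f^2+Y_f^2),\\
{\cal H}&=-s\Big[2\Big(\sum_fX_f\Big)^2+\sum_fX_f^2\Big]+8\sum_fm_f^2\,X_fY_f .
\end{aligned}
\label{FH}
\ee
The other helicity configurations follow by parity and permutations. These formulas give the entire dependence on $\gamma$ through two loops. In the graviton amplitudes, a Majorana or Weyl fermion enters each sum with weight $1/2$, because its current carries a factor $1/2$ and its exchange contraction occurs twice.

\vskip.5cm

Let us examine the consequences. At large $|s|$, equation (\ref{T}) gives $T_h\simeq-c_h/s$, and the mass terms in ${\cal F}$ are subleading. Thus
\be
{\cal F}(s)\simeq\frac{c_h^2}{s}\Big[2\Big(\sum_fw_f\Big)^2+\sum_fw_f^2\Big].
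\label{high}
\ee
So ${\cal F}$ is nonzero and decays at infinity, and it is not a polynomial. Now add a local operator of any dimension to the bosonic action. Modulo the field equations and topological terms, the operators relevant to these amplitudes are $C_\pm^3$ and those with four field strengths. At first order the former do not contribute to (\ref{main}), and the latter add a polynomial in $s$ and $t$ to ${\cal F}$. No such correction to the action can imitate or remove the effect of $\gamma$.

For massless fermions (\ref{high}) holds exactly, and the graviton amplitude becomes
\be
\delta{\cal A}(1^+2^+3^-4^-)=\frac{\gamma^2}{1+\gamma^2}\;\frac{N(2N+1)\,G^3}{96\pi}\;\frac{[12]^4\langle34\rangle^4}{s}.
\label{massless}
\ee
Its coefficient is proportional to the square of the gravitational chiral anomaly. The pole is the anomaly pole \cite{pole}, and does not signal a new particle.

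The tree amplitude of general relativity is $8\pi G\,[12]^4\langle34\rangle^4/(stu)$ \cite{DeWitt}. The leading $\gamma$-dependent term in the cross section is the interference of (\ref{main}) with it. This term is infrared finite, since the real-emission contributions of the same order do not involve the vertex (\ref{contact}). For the helicity-conserving scattering of two gravitons of equal helicity,
\be
\frac{\delta(d\sigma)}{d\sigma}=\frac{3}{2\pi^2}\,\frac{\gamma^2}{1+\gamma^2}\;stu\;{\rm Re}\,{\cal F}(s)
\;\;\xrightarrow{\;m_f\to0\;}\;\;
\frac{\gamma^2}{1+\gamma^2}\;\frac{N(2N+1)}{384\pi^2}\;G^2\,tu .
\label{xs}
\ee
The right-hand side is strictly monotonic in $\gamma^2$ whenever $stu\,{\rm Re}\,{\cal F}\neq0$. Given the fermion spectrum, gravitational waves alone therefore determine $\gamma^2$.

The $N^2$ term in (\ref{massless}) is in fact exact in the limit $N\to\infty$ at fixed $GN$, the limit introduced in \cite{Tomboulis}. To see this, keep the field $U$ of (\ref{UW}) and integrate out the massless fermions, with a renormalization that conserves the axial current in flat space. The effective action is proportional to $N$, so only its tree graphs survive. Parity forbids mixing between $U$ and a single graviton. Hence $U$ appears in a four-graviton amplitude only as one line joining two pairs. By (\ref{ff}), each pair is a source for the longitudinal part of $U$ only, while the self-energy of $U$ is transverse. The line is not dressed, and the term receives no correction at any order in $GNs$.

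In the opposite regime, where all fermions are heavy compared with the momenta and the curvature scale, $b$ is negligible and $\delta{\cal L}=16\lambda\sum_fM_{f+}M_{f-}$ is local. At $s=0$ we have $m^2T_0=1/2$, $m^2T_1=1/24$ and $m^2T_2=1/180$. Let $E_\pm$ be the parts of $E$ built from the two duality components of the field. Then (\ref{ff}) gives $M_\pm=(4E_\pm-11E_\mp)/720m$ for gravity and $M_\pm=(E_\pm-5E_\mp)/24m$ for electromagnetism. For real fields, $E_+-E_-$ is obtained from $E$ by replacing one field strength with $\pm i$ times its dual. We find, in the two cases,
\be
\delta{\cal L}_{grav}=\lambda\sum_f\frac{49\,(C^2)^2+225\,(C\cdot{}^*C)^2}{(5760\,\pi^2m_f)^2},\qquad
\delta{\cal L}_{em}=\lambda\sum_f\Big(\frac{q_f^2}{4\pi}\Big)^2\,\frac{4\,(F^2)^2+9\,(F\cdot{}^*F)^2}{(12\pi m_f)^2}.
\label{local}
\ee
The first expression is, up to field redefinitions, the leading term through which $\gamma$ enters the vacuum Einstein equations. The second corrects the Euler--Heisenberg Lagrangian \cite{EH}, which for the electron is $\alpha^2[4(F^2)^2+7(F\cdot{}^*F)^2]/360m^4$. The relative change of the coefficient of $(F^2)^2$ is $(15/4\pi)\,Gm^2\gamma^2/(1+\gamma^2)$, which is at most about $2\times10^{-45}$.

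The first expression in (\ref{local}) also changes black hole thermodynamics. To first order, the shift of the entropy at fixed mass is the integral of $\delta{\cal L}$ over the unperturbed Euclidean solution \cite{RS}. For a Schwarzschild black hole of radius $r_0\gg1/m_f$, we have $C^2=12r_0^2/r^6$ and $C\cdot{}^*C=0$. The period of Euclidean time is $4\pi r_0$, and $\int_{r_0}^\infty(C^2)^2\,4\pi r^2dr=64\pi/r_0^5$. Therefore
\be
\delta S=\frac{49}{86400\,\pi}\;\frac{\gamma^2}{1+\gamma^2}\;\frac{G}{r_0^4}\sum_f\frac1{m_f^2}.
\ee
This dependence on $\gamma$ is semiclassical, and is unrelated to the counting of horizon states in loop quantum gravity.

Finally, consider non-minimal couplings that are the same for all species. They replace (\ref{contact}) by $-\lambda_a\,j_a^2-\lambda_v\,j_v^2-\lambda_{av}\,j_a\cdot j_v$. Repeating the algebra of (\ref{fierz}), the last term produces only products $b\cdot v$, which vanish at our order. The vector term adds $\lambda_v\sum_f(8b_f^2-16M_{f+}M_{f-})$ to (\ref{wick}), again up to terms containing $v$. Thus
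\be
\delta{\cal A}(1^+2^+3^-4^-)=\frac4{\pi^2}\,[12]^{2h}\langle34\rangle^{2h}\big(\lambda_a{\cal F}+\lambda_v{\cal F}_v\big),\qquad
{\cal F}_v=\sum_f\big[sX_f^2-4m_f^2(X_f^2+Y_f^2)\big].
\ee
For massive fermions, ${\cal F}_v/{\cal F}$ equals $-1$ at $s=0$ and has a positive limit at large $s$. The two functions are therefore independent, and the energy dependence of the amplitude determines $\lambda_a$ and $\lambda_v$ separately. In the family of couplings of Freidel, Minic and Takeuchi \cite{FMT}, $\lambda_a=\lambda$ for every value of the non-minimal parameter. There $\gamma^2$ is determined without knowing that parameter. In the larger family of Alexandrov \cite{Alexandrov}, $\gamma$ can be absorbed into the couplings of the action itself, and our result does not lift that degeneracy.

To summarize, the Immirzi parameter is observable in principle without any matter in the initial or final state. It is enough that the theory contain a minimally coupled fermion field, massive or massless. The parameter then enters graviton and photon scattering through the finite amplitudes (\ref{main}) and (\ref{plus}). We have not computed the $\gamma$-independent part of the two-loop amplitudes, and we have worked to lowest order in the non-gravitational interactions of the fermions. The effects are far too small for any foreseeable experiment. They show, however, that the Holst action is equivalent to general relativity in vacuum only through one loop, once fermions exist.

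\end{document}
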